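\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ab}{{\mathbb A}}
\newcommand{\A}{{\mathbf A}}
\newcommand{\uA}{\underline{\mathbf A}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\G}{\mathit{Gers}}
\newcommand{\Spec}{\operatorname{Spec}}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{corol}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theor]{Remark}
\newtheorem{examp}[theor]{Example}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}

\title{Adelic resolution for arbitrary sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
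\maketitle

\begin{abstract}
Gorchinskiy attached an adelic complex to each abelian sheaf on a scheme. He
showed that it is a flasque resolution for the sheaves of certain homology
theories on smooth varieties over an infinite perfect field. We prove that it is
a flasque resolution for every abelian sheaf on every Noetherian scheme, of
finite or infinite dimension. The coefficients may even be a presheaf, and the
result extends to presheaves of homotopy types. We also determine exactly the
schemes $X$ such that the resolution theorem holds on all schemes of finite type
over $X$. As a consequence of the theorem, the adelic complex of a sheaf of
$K$-groups is quasiisomorphic to the Gersten complex on any regular Noetherian
scheme over a field. Two questions of Gorchinskiy are answered.
\end{abstract}

\tableofcontents

\section{Introduction}

The ideles of C.\,Chevalley and the adeles of A.\,Weil express global invariants
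of a number field or of a curve through data given at each place. For
cohomological purposes one can often dispense with completions, as J.-P.\,Serre
did in \cite{Ser}. Thus, if $X$ is an integral curve with generic point $\eta$
and $\F$ is $\OO_X$ or $\OO_X^*$, then the cohomology of $\F$ is computed by the
complex
$$
0\to \F_{\eta}\oplus\prod_{x}\F_x\to{\prod_{x}}'\F_{\eta}\to 0.
$$
Here $x$ runs over closed points, and the prime means that all but finitely many
components of a collection lie in the subgroups $\F_x$. A.\,N.\,Parshin
\cite{Par} found the analogous complex for surfaces, and A.\,A.\,Beilinson
\cite{Bei} for all Noetherian schemes. In higher dimensions the places are
replaced by {\it flags}, that is, by chains of specializations of points. By the
theorem of Beilinson and A.\,Huber \cite{Bei}, \cite{Hub}, their complex is a
flasque resolution for any {\it quasicoherent} sheaf on any Noetherian scheme.

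S.\,Gorchinskiy \cite{Gor} defined a non-complete adelic complex
$\A(X,\F)^{\bullet}$, and its sheaf version $\uA(X,\F)^{\bullet}$, for an
arbitrary {\it abelian} sheaf $\F$. This complex is multiplicative and
contravariant, and iterated residues map it to the Cousin complex. The main
result of that paper, \cite[Theorem 3.34]{Gor}, is that the residue map is a
quasiisomorphism, so that $\uA(X,\F)^{\bullet}$ resolves $\F$, under the
following hypotheses: $X$ is a smooth variety over an infinite perfect field,
and $\F$ comes from a homology theory locally acyclic in fibrations. The
principal example is the sheaf $\K_n^X$ of Quillen $K$-groups. The proof depends
on a uniform version of the Gersten conjecture, obtained by means of generic
projections. Gorchinskiy announced the case of an arbitrary field in dimension
at most three \cite[Remark 3.36]{Gor}, suggested that the result should hold for
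all Cohen--Macaulay sheaves \cite[Remark 2.22]{Gor}, and asked which conditions
on $\F$ make the adelic complex a resolution \cite[Question 2.11]{Gor}. Later
O.\,Braunling \cite{Bra} constructed a resolution by complete ideles for cycle
module sheaves on smooth surfaces over any field.

We show that no condition on the sheaf is needed.

\begin{theor}\label{intro-main}
Let $X$ be a Noetherian scheme and let $F$ be any presheaf of abelian groups on
$X$, with associated sheaf $F^{\sharp}$. Then $\uA(X,F)^{\bullet}$ is a flasque
resolution of $F^{\sharp}$. In particular, for every abelian sheaf $\F$ on $X$
there are canonical isomorphisms
$$
H^i(X,\F)\cong H^i(\A(X,\F)^{\bullet}),\qquad i\ge 0.
$$
\end{theor}

The scheme may be singular, non-catenary, of mixed characteristic, or of
infinite dimension. Only the fact that its underlying space is Noetherian is
used. For sheaves of $K$-groups we obtain the following statement.

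\begin{theor}\label{intro-K}
On a Noetherian scheme $X$, the residue morphism from $\uA(X,\K_n^X)^{\bullet}$
to the sheafified Gersten complex is a quasiisomorphism if and only if the latter
is a resolution of $\K_n^X$. In particular,
$\nu_X:\A(X,\K_n^X)^{\bullet}\to\G(X,n)^{\bullet}$ is a quasiisomorphism for
every regular Noetherian scheme $X$ over an arbitrary field.
\end{theor}

Adelic groups make sense on all schemes, so one may ask how far the Noetherian
hypothesis can be weakened. Say that a scheme $X$ {\it has adelic resolutions}
if, for every abelian sheaf $\F$ on $X$, the presheaves $\uA(X,\F)^p$ are
flasque sheaves and form a resolution of $\F$.

\begin{theor}\label{intro-sharp}
All schemes of finite type over a scheme $X$ have adelic resolutions if and only
if the underlying space of $X$ is locally Noetherian and its irreducible
components are quasicompact. A quasicompact Jacobson scheme has adelic
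resolutions if and only if its underlying space is Noetherian.
\end{theor}

The commutativity of the coefficients is not needed either. We show that the
adelic construction gives, in one step, the sheafification of any presheaf of
homotopy types or of spectra on a Noetherian space (Theorem~\ref{homotopical}).
This yields an adelic description of torsors under an arbitrary Zariski sheaf of
groups.

The proof of Theorem~\ref{intro-main} uses no projections and no form of the
Gersten conjecture. We fix $X$ and consider, for each closed subset $Z$, the
adeles along flags in $Z$, for all presheaves at once. Suppose that $Z$ is
irreducible and that $U$ is an open neighborhood of its generic point $\eta$.
Replacing $F$ by its direct image from $U$ affects only the flags lying in
$Z\setminus U$, and these are controlled by Noetherian induction. In the limit
over $U$ one can adjoin $\eta$ to every flag, and this contracts the complex.

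Gluing along an open subset and its closed complement is a familiar device in
adelic theory. Induction on supports of this kind appears in the work of
J.\,Greenlees and S.\,Balchin on adelic cohomology and adelic models \cite{Gre},
\cite{BG}, and in H.\,Kim's descent theorem for localizing invariants on schemes
of finite dimension \cite{Kim}; see also G.\,Konovalov \cite{Kon}.
M.\,Groechenig \cite{Groe} proved adelic descent for perfect complexes and for
torsors under affine algebraic groups on Noetherian schemes. These theorems
concern adelic rings and modules over them, and we do not use them.

Here is the plan of the text. In Section~\ref{sec-def} we recall the adelic
complex and write it as a direct limit of complexes of \v{C}ech type. In
Section~\ref{sec-cousin} we extend Gorchinskiy's residue morphism to all
Noetherian schemes. The main theorem is proved in Section~\ref{sec-main}, which
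depends only on Section~\ref{sec-def}. Section~\ref{sec-nonab} treats non-abelian
coefficients, and Section~\ref{sec-sharp} contains the proof of
Theorem~\ref{intro-sharp}. In Section~\ref{sec-K} we deduce
Theorem~\ref{intro-K} and its analogues for homology theories and
Cohen--Macaulay sheaves. There we also answer \cite[Question 4.6]{Gor}, on
bivariant Chow groups of singular varieties.

\section{Generalities on adelic complexes}

\subsection{Definition and elementary properties}\label{sec-def}

By a {\it space} we mean a topological space in which each irreducible closed
subset has exactly one generic point. Except in Section~\ref{sec-nonab}, sheaves
and presheaves take values in abelian groups. Given a presheaf $F$ on a space
$X$ and an open subset $U\subset X$, define a presheaf $F_U$ on $X$ by
$$
F_U(V)=F(U\cap V).
$$
There are restriction morphisms $F\to F_U\to F_{U'}$ for $U'\subset U$. If $F$ is
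a sheaf, then $F_U$ is the direct image of $F|_U$.

A {\it flag of length} $p\ge 0$ is a sequence $\sigma=(\eta_0\ldots\eta_p)$ of
distinct points with $\eta_i\in\overline{\eta}_{i-1}$ for $1\le i\le p$. We
identify a flag with its set of points, and write $\partial_i\sigma$ for
$\sigma\setminus\{\eta_i\}$. For any subset $Y\subset X$, let $S(Y)_p$ be the set
of flags of length $p$ contained in $Y$. We shall constantly use that {\it a flag
lies in a closed subset if and only if its first point does, and lies in an open
subset if and only if its last point does}.

For $M\subset S(X)_p$, $p>0$, and $\eta\in X$, let ${}_{\eta}M$ be the set of
flags $\tau$ such that the concatenation $\eta\tau$ belongs to $M$. The next
definition is \cite[Definition 2.1]{Gor}, read for presheaves.

\begin{defin}\label{def-adeles}
The {\it adelic group} of a subset $M\subset S(X)_p$ is
$$
\A(M,F)=\prod_{\eta\in M}F_{\eta}\quad(p=0),\qquad
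\A(M,F)=\prod_{\eta\in X}\varinjlim_{U\ni\eta}\A({}_{\eta}M,F_U)\quad(p>0),
$$
where $U$ runs over the open neighborhoods of $\eta$ in $X$.
\end{defin}

It is convenient to collect all the limits into one.

\begin{defin}
A {\it system of neighborhoods} $N$ assigns to each flag $\sigma$ on $X$ an open
subset $N(\sigma)\subset X$ containing $\sigma$. These systems form a directed
set, in which $N'\ge N$ if $N'(\sigma)\subset N(\sigma)$ for all $\sigma$. We put
$$
N_{\sigma}=\bigcap_{\emptyset\ne\tau\subset\sigma}N(\tau).
$$
\end{defin}

The set $N_{\sigma}$ is an open neighborhood of the first point of $\sigma$, and
$N_{\sigma}\subset N_{\tau}$ for $\tau\subset\sigma$. The following formula is a
variant of the one in the proof of \cite[Proposition 2.14]{Gor}.

\begin{lemma}\label{formula}
For any $M\subset S(X)_p$, we have
$\A(M,F)=\varinjlim_N\prod_{\sigma\in M}F(N_{\sigma})$.
\end{lemma}
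\begin{proof}
For any family of direct systems $(B_{a,i})_{i\in I_a}$ over directed sets $I_a$,
we have
$$
\prod_a\varinjlim_{i\in I_a}B_{a,i}=
\varinjlim_{(i_a)\in\prod_a I_a}\ \prod_a B_{a,i_a}.
$$
By induction on $p$, this gives the required formula with $N_{\sigma}$ replaced
by
$$
N(\eta_0)\cap N(\eta_0\eta_1)\cap\ldots\cap N(\eta_0\ldots\eta_p).
$$
In the induction step, $N(\eta)$ is the open set $U$ of
Definition~\ref{def-adeles}, and $\tau\mapsto N(\eta\tau)$ is the system used for
${}_{\eta}M$. Now, given $N$, let $N'(\sigma)$ be the intersection of the sets
$N(\tau)$ over all subflags $\tau\subset\sigma$ with the same last point as
$\sigma$. Then $N'\ge N$, and for $N'$ the displayed intersection equals
$N'_{\sigma}$. So the two direct systems agree on a cofinal subset.
\end{proof}

For any subset $Y\subset X$, put $\A(Y,F)^p=\A(S(Y)_p,F)$. For fixed $N$, the
groups $\prod_{\sigma\in S(Y)_p}F(N_{\sigma})$ form a complex with differential
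$$
(df)_{\sigma}=\sum_i(-1)^if_{\partial_i\sigma}|_{N_{\sigma}}.
$$
The limit over $N$ is the {\it adelic complex} $\A(Y,F)^{\bullet}$. Note that the
neighborhoods are always taken in $X$. If $Y$ is open, then the systems with
$N(\sigma)\subset Y$ for all $\sigma\subset Y$ are cofinal, so we get the adelic
complex of the presheaf $F|_Y$ on the space $Y$.

\begin{rmk}
In \cite{Gor} flags may at first have repeated points. This gives a cosimplicial
group, and the adelic complex is its reduced (normalized) complex, in which only
flags without repetitions remain. So for a sheaf $\F$, our $\A(X,\F)^{\bullet}$
is the adelic complex of \cite{Gor}.
\end{rmk}

\begin{lemma}\label{elementary}
Let $M,M'\subset S(X)_p$.
\begin{itemize}
\item[(i)] If $M\cap M'=\emptyset$, then $\A(M\cup M',F)=\A(M,F)\oplus\A(M',F)$.
\item[(ii)] If the first point of every flag in $M$ lies in an open subset $U$,
then the map $\A(M,F)\to\A(M,F_U)$ is an isomorphism.
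\item[(iii)] For a single flag $\sigma=(\eta_0\ldots\eta_p)$, we have
$\A(\{\sigma\},F)=F_{\eta_0}$.
\end{itemize}
\end{lemma}
\begin{proof}
We use Lemma~\ref{formula}, from which (i) is immediate. The systems with
$N(\eta)\subset U$ for all $\eta\in U$ are cofinal. For them we have
$F_U(N_{\sigma})=F(N_{\sigma})$ whenever $\sigma\in M$, which gives (ii). Finally,
the sets $N_{\sigma}$ form a base of neighborhoods of $\eta_0$, which gives (iii).
\end{proof}

For a closed subset $Z\subset X$, define a complex of presheaves
$\uA(Z,F)^{\bullet}$ on $X$ by
$$
V\mapsto\A(Z\cap V,F)^{\bullet},
$$
the restriction maps being the projections from Lemma~\ref{elementary}(i).
Taking germs of sections defines a morphism of complexes
$\varepsilon:F\to\uA(Z,F)^{\bullet}$, the {\it augmentation}. The next statement
extends \cite[Proposition 2.10]{Gor} slightly.

\begin{prop}\label{flasque}
Suppose that the closure of each point of $X$ is a Noetherian space. Then
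$\uA(Z,F)^p$ is a flasque sheaf for all $Z$, $F$, and $p$.
\end{prop}
\begin{proof}
The restriction maps are surjective by Lemma~\ref{elementary}(i). By
Definition~\ref{def-adeles}, our presheaf is the product over $\eta\in Z$ of the
presheaves $P_{\eta}(V)=\A(M_{\eta}(V),F)$, where $M_{\eta}(V)$ consists of the
flags in $S(V)_p$ that start with $\eta$. The set $M_{\eta}(V)$ depends only on
$V\cap\overline{\eta}$. Since all open subsets of $\overline{\eta}$ are
quasicompact, it suffices to check the sheaf axiom for $P_{\eta}$ and a finite
covering $V=\bigcup_aV_a$.

Partition $M_{\eta}(V)$ according to the set $I$ of indices $a$ such that a flag
lies in $V_a$. This set is non-empty, because the last point of the flag lies in
some $V_a$. Let $B_I$ be the adelic group of the part indexed by $I$. Then the
sequence
$$
0\to P_{\eta}(V)\to\prod_aP_{\eta}(V_a)\to\prod_{a,b}P_{\eta}(V_a\cap V_b)
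$$
is the direct sum of the exact sequences
$0\to B_I\to\prod_{a\in I}B_I\to\prod_{a,b\in I}B_I$.
\end{proof}

Let $i:Z\hookrightarrow X$ be the embedding, and put $L_ZF=i_*i^{-1}F^{\sharp}$.
The stalk of this sheaf at $x$ is $F_x$ if $x\in Z$, and is zero otherwise. Under
the hypothesis of Proposition~\ref{flasque}, the terms of $\uA(Z,F)^{\bullet}$
are sheaves that vanish outside $Z$. Hence $\varepsilon$ factors through $L_ZF$,
and we obtain a complex of sheaves on $X$, starting in degree $-1$:
$$
\E(Z,F):\quad 0\to L_ZF\to\uA(Z,F)^0\to\uA(Z,F)^1\to\ldots
$$
It is functorial in $F$. For a closed subset $T\subset Z$, there is a termwise
surjective morphism $\E(Z,F)\to\E(T,F)$.

\subsection{Relation with complexes of Cousin type}\label{sec-cousin}

In \cite[Section 2.2]{Gor} the residue morphism is constructed on catenary
equidimensional schemes of finite dimension. We check that the same formula works
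on any Noetherian scheme $X$. Let $X^{(p)}$ be the set of points of codimension
$p$, that is, with $\dim\OO_{X,\eta}=p$.

A complex of sheaves $\Cc^{\bullet}$ is {\it of Cousin type} if $\Cc^p$ is the
direct sum, over $\eta\in X^{(p)}$, of the direct images of constant sheaves
$C_{\eta}$ on $\overline{\eta}$. Then
$\Cc^p(V)=\bigoplus_{\eta\in V\cap X^{(p)}}C_{\eta}$, so $\Cc^p$ is flasque. The
differential is given by homomorphisms $\nu_{\eta\xi}:C_{\eta}\to C_{\xi}$ for
$\eta\in X^{(p)}$ and $\xi\in X^{(p+1)}\cap\overline{\eta}$.

Fix such a complex, a presheaf $F$, and a morphism of complexes
$e:F\to\Cc^{\bullet}$. Call a flag $\sigma=(\eta_0\ldots\eta_p)$ {\it full} if
$\eta_i\in X^{(i)}$ for all $i$. For a full flag, put
$$
\nu_{\sigma}=\nu_{\eta_{p-1}\eta_p}\circ\ldots\circ\nu_{\eta_0\eta_1}\circ
e_{\eta_0}:F_{\eta_0}\to C_{\eta_p}.
$$
We also apply $\nu_{\sigma}$ to sections of $F$ defined near $\eta_0$. Let
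$0\le i<p$, and let $s$ be a section of $F$ near the first point of
$\partial_i\sigma$. Then there is a {\it reciprocity law}
\begin{equation}\label{reciprocity}
\sum_{\sigma'}\nu_{\sigma'}(s)=0,
\end{equation}
where $\sigma'$ runs over the full flags with
$\partial_i\sigma'=\partial_i\sigma$, and only finitely many terms are non-zero.
It follows from $d\circ e=0$ if $i=0$, and from $d\circ d=0$ if $i>0$.

\begin{lemma}\label{finiteness}
For any $N$ and $p$, there are only finitely many full flags $\sigma$ of length
$p$ such that $\nu_{\sigma}$ does not vanish on $F(N_{\sigma})$.
\end{lemma}
\begin{proof}
Say that a full flag $\sigma=(\eta_0\ldots\eta_p)$ is {\it polar} for an open
subset $U$ if $\eta_0\in U$ and $\nu_{\sigma}$ is non-zero on $F(U\cap W)$ for
some open $W\ni\eta_p$. Initial segments of a polar flag are polar. We claim
that for fixed $U$ and $p$ the number of polar flags is finite. We argue by
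induction on $p$. We use that a closed subset without points of codimension less
than $p$ has finitely many points of codimension $p$, as these are among its
generic points.

The set $X^{(0)}$ is finite. If $(\eta_0\eta_1)$ is polar, then either
$\eta_1\in\overline{\eta}_0\setminus U$, or \eqref{reciprocity} applies with
$i=0$ and shows that $\eta_1$ lies on two irreducible components of $X$. In both
cases there are finitely many possibilities. If $p\ge 2$ and $\sigma$ is polar,
then \eqref{reciprocity} with $i=p-1$ gives a polar flag
$(\eta_0\ldots\eta_{p-2}\,\xi\,\eta_p)$ with $\xi\ne\eta_{p-1}$. By induction,
there are finitely many possibilities for $\eta_0,\ldots,\eta_{p-1},\xi$. Since
$\eta_p\in\overline{\eta}_{p-1}\cap\overline{\xi}$, the claim follows.

Now suppose that $\nu_{\sigma}$ is non-zero on $F(N_{\sigma})$, and put
$\sigma_k=(\eta_0\ldots\eta_k)$. For $1\le k\le p$, we have
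$N_{\sigma}=N_{\sigma_{k-1}}\cap W$, where $W$ is the intersection of the sets
$N(\tau)$ over the subflags $\tau\subset\sigma$ not contained in $\sigma_{k-1}$.
As $\eta_k\in W$, the flag $\sigma_k$ is polar for $N_{\sigma_{k-1}}$. Thus each
$\sigma_{k-1}$ leaves finitely many choices for $\eta_k$.
\end{proof}

\begin{prop}\label{residue}
There is a morphism of complexes of sheaves
$\underline{\nu}_X:\uA(X,F)^{\bullet}\to\Cc^{\bullet}$ with
$\underline{\nu}_X\circ\varepsilon=e$, given in degree $p$ by
$$
\underline{\nu}_X(f)_{\eta}=(-1)^{\frac{p(p+1)}{2}}\sum_{\sigma}
\nu_{\sigma}(f_{\sigma}),\qquad\eta\in X^{(p)},
$$
where $\sigma$ runs over the full flags ending at $\eta$.
\end{prop}
\begin{proof}
By Lemma~\ref{finiteness}, the formula defines a section of $\Cc^p$. It is
compatible with refining $N$ and with restriction to open subsets, and clearly
$\underline{\nu}_X\circ\varepsilon=e$. Let $f$ have degree $p$ and let
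$\xi\in X^{(p+1)}$. Summing over the full flags ending at $\xi$, we get
$$
\sum_{\sigma}\nu_{\sigma}((df)_{\sigma})=
\sum_{i=0}^{p+1}(-1)^i\sum_{\sigma}\nu_{\sigma}(f_{\partial_i\sigma}),
$$
and all the sums are finite by Lemma~\ref{finiteness}. For $i\le p$, the inner
sum vanishes by \eqref{reciprocity}, once its terms are grouped according to
$\partial_i\sigma$. For $i=p+1$, it equals
$(-1)^{p(p+1)/2}(d\,\underline{\nu}_X(f))_{\xi}$. Since
$\frac{p(p+1)}{2}+p+1=\frac{(p+1)(p+2)}{2}$, we conclude that
$\underline{\nu}_X(df)=d\,\underline{\nu}_X(f)$.
\end{proof}

We write $\nu_V$ for the induced map on sections over an open subset $V$.

\section{Adeles for arbitrary sheaves}

\subsection{Main theorem}\label{sec-main}

Theorem~\ref{intro-main} is the case $Z=X$ of the following statement.

\begin{theor}\label{main}
Let $X$ be a Noetherian space, $Z\subset X$ a closed subset, and $F$ a presheaf
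on $X$. Then the complex $\E(Z,F)$ is exact. In other words, $\uA(Z,F)^{\bullet}$
is a flasque resolution of $L_ZF$.
\end{theor}

\begin{corol}\label{cohomology}
For any presheaf $F$ on a Noetherian space $X$, the augmentation induces
isomorphisms $H^i(X,F^{\sharp})\cong H^i(\A(X,F)^{\bullet})$. For a closed subset
$T\subset X$, the kernel of $\A(X,F)^{\bullet}\to\A(X\setminus T,F)^{\bullet}$
computes the cohomology with supports $H^i_T(X,F^{\sharp})$.
\end{corol}

\begin{rmk}
For sheaves on Noetherian schemes, the augmentation commutes with the products
and inverse images of adeles \cite[Remark 2.12]{Gor}. So the isomorphisms of
Theorem~\ref{intro-main} respect these operations. Note also that, despite the
resemblance in Lemma~\ref{formula}, the analogous statement for \v{C}ech
cohomology is false, already on the affine plane \cite[3.8.3]{Toh}.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{main}]
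By Noetherian induction, we may assume that $\E(T,G)$ is exact for every closed
subset $T\subsetneq Z$ and for {\it every} presheaf $G$ on $X$. If $Z$ is empty,
then $\E(Z,F)=0$.

Suppose that $Z=Z_1\cup Z_2$, where $Z_1$ and $Z_2$ are proper closed subsets.
Each flag in $Z$ lies in $Z_1$ or in $Z_2$. Therefore the sequence of complexes
$$
0\to\E(Z,F)\to\E(Z_1,F)\oplus\E(Z_2,F)\to\E(Z_1\cap Z_2,F)\to 0
$$
is exact: in degrees $\ge 0$ by Lemma~\ref{elementary}(i), and in degree $-1$ by
inspection of stalks. Hence $\E(Z,F)$ is exact.

Now suppose that $Z$ is irreducible, with generic point $\eta$. Let $U\subset X$
be an open neighborhood of $\eta$, and put $T=Z\setminus U$. We have a
commutative diagram with exact rows
$$
\begin{array}{ccccccccc}
0&\to&{\mathcal R}(F)&\to&\E(Z,F)&\to&\E(T,F)&\to&0\\
&&\downarrow&&\downarrow&&\downarrow&&\\
0&\to&{\mathcal R}(F_U)&\to&\E(Z,F_U)&\to&\E(T,F_U)&\to&0,
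\end{array}
$$
where ${\mathcal R}(-)$ denotes the kernel. For $p\ge 0$, the group of sections
of ${\mathcal R}(F)^p$ over $V$ is $\A(M,F)$, where $M$ consists of the flags in
$S(Z\cap V)_p$ not contained in $T$. These are the flags whose first point lies
in $U$. By Lemma~\ref{elementary}(ii), the left vertical arrow is an isomorphism
in degrees $\ge 0$. It is also an isomorphism in degree $-1$, where both sheaves
have stalks $F_x$ for $x\in Z\cap U$ and zero stalks elsewhere. The two complexes
on the right are exact by the inductive assumption. Consequently
$$
\E(Z,F)\to\E(Z,F_U)
$$
is a quasiisomorphism for every $U\ni\eta$.

The stalks of $\E(Z,F)$ outside $Z$ vanish. Let $x\in Z$. Since direct limits are
exact, the stalk $\E(Z,F)_x$ is quasiisomorphic to
$$
\varinjlim_{U\ni\eta}\E(Z,F_U)_x=
\varinjlim_{V\ni x}\ \varinjlim_{U\ni\eta}\
\bigl[\,0\to F(U\cap V)\to\A(Z\cap V,F_U)^{\bullet}\,\bigr].
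$$
Every open neighborhood $V$ of $x$ contains $\eta$, so in the inner limit we may
assume that $U\subset V$. This inner limit is then exact by Lemma~\ref{cone}
below, applied to $Y=Z\cap V$. Thus $\E(Z,F)_x$ is exact.
\end{proof}

It remains to contract the complex at the generic point.

\begin{lemma}\label{cone}
Let $F$ be a presheaf on a space $X$, and let
$\eta\in Y\subset\overline{\eta}$. Then the complex
$$
0\to F_{\eta}\to\varinjlim_{U\ni\eta}\A(Y,F_U)^0\to
\varinjlim_{U\ni\eta}\A(Y,F_U)^1\to\ldots
$$
is exact.
\end{lemma}
\begin{proof}
Let us allow the empty flag, of length $-1$, with $N_{\emptyset}=X$. By
Lemma~\ref{formula}, our complex is the direct limit, over the pairs $(U,N)$, of
the complexes
$$
C(U,N)^p=\prod_{\sigma\in S(Y)_p}F(U\cap N_{\sigma}),\qquad p\ge -1.
$$
Call a pair {\it adapted} if $N(\eta)=U$ and $N(\eta\tau)=N(\tau)$ for every
non-empty flag $\tau\subset\overline{\eta}\setminus\{\eta\}$. Adapted pairs are
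cofinal. Indeed, we can replace both $U$ and $N(\eta)$ by their intersection. We
can do the same with $N(\tau)$ and $N(\eta\tau)$, because the flags $\tau$ and
$\eta\tau$ have the same last point.

For an adapted pair and any flag $\sigma\subset Y$, we have
\begin{equation}\label{adapted}
U\cap N_{\sigma}=N_{\sigma\cup\{\eta\}}=U\cap N_{\sigma\cup\{\eta\}}.
\end{equation}
So we can define $h:C(U,N)^{p+1}\to C(U,N)^p$ by
$$
(hf)_{\sigma}=f_{\eta\sigma}\ \mbox{ if }\eta\notin\sigma,\qquad
(hf)_{\sigma}=0\ \mbox{ if }\eta\in\sigma.
$$
If $\eta\notin\sigma$, then
$(hdf)_{\sigma}=f_{\sigma}-\sum_i(-1)^if_{\eta\,\partial_i\sigma}
=f_{\sigma}-(dhf)_{\sigma}$. If $\eta\in\sigma$, then $\sigma=\eta\tau$, and we
have $(hdf)_{\sigma}=0$ and $(dhf)_{\sigma}=(hf)_{\tau}=f_{\sigma}$. Thus
$dh+hd$ is the identity, and $C(U,N)^{\bullet}$ is exact for all adapted pairs.
\end{proof}

\subsection{Non-abelian coefficients}\label{sec-nonab}

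In this section we use $\infty$-categories, as in \cite{HTT}. A sheaf is a
presheaf that satisfies descent for open coverings; hyperdescent is not required.
Let $\D$ be a compactly generated $\infty$-category, for example that of homotopy
types, that of spectra, or the derived $\infty$-category of a ring. For a subset
$Y$ of a space $X$, let $S(Y)$ be the set of all non-empty flags in $Y$, ordered
by inclusion. For a presheaf $F$ on $X$ with values in $\D$, put
$$
R\A(Y,F)=\varinjlim_N\ \varprojlim_{\sigma\in S(Y)}F(N_{\sigma}).
$$
The poset $S(Y)$ is the category of simplices of the semisimplicial set
$p\mapsto S(Y)_p$. So the inner limit is the totalization of the
semicosimplicial object $p\mapsto\prod_{\sigma\in S(Y)_p}F(N_{\sigma})$. In
particular, for an abelian presheaf with values placed in the derived category of
$\Z$, we recover $\A(Y,F)^{\bullet}$.

\begin{theor}\label{homotopical}
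Let $F$ be a presheaf with values in $\D$ on a Noetherian space $X$. Then
$V\mapsto R\A(V,F)$ is the sheafification of $F$. In particular,
$F(X)\simeq R\A(X,F)$ if $F$ is a sheaf.
\end{theor}
\begin{proof}
The functors ${\rm Map}(c,-)$, for compact $c\in\D$, jointly detect equivalences
and preserve limits and filtered colimits. They also commute with
sheafification: they identify $\D$ with the category of left exact presheaves on
its compact objects, and sheafification of homotopy types is left exact. Hence we
may assume that $F$ takes values in homotopy types.

Say that a sheaf is {\it supported on} a closed subset $Z$ if its value on each
open subset disjoint from $Z$ is contractible. We need three standard facts.
\begin{itemize}
\item[(A)] A presheaf $G$ on a Noetherian space is a sheaf if and only if
$G(\emptyset)$ is contractible and
$G(V\cup V')\simeq G(V)\times_{G(V\cap V')}G(V')$ for all open $V,V'$
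\cite[Theorem 7.3.5.2]{HTT}. In particular, sheaves supported on $Z$ are closed
under filtered colimits of presheaves.
\item[(B)] For $i:Z\hookrightarrow X$, the functor $L_ZF=i_*i^*F^{\sharp}$ is
left adjoint to the inclusion of the sheaves supported on $Z$ into all
presheaves. Its formation commutes with restriction to open and to closed
subspaces \cite[Section 7.3.2]{HTT}.
\item[(C)] The restrictions of sheaves to a closed subset and to its open
complement are left exact and jointly detect equivalences
\cite[Lemma A.5.11]{HA}.
\end{itemize}

{\it Step 1.} Let $D$ be a diagram on a poset $P$, and let $Q\subset P$ be
downward closed. The right Kan extension of $D|_Q$ to $P$ agrees with $D$ on $Q$
and is contractible elsewhere, and its limit is $\varprojlim_QD$. Taking limits
of pointwise Cartesian squares of such diagrams, we obtain two identities. If
$P=Q_1\cup Q_2$ with $Q_1,Q_2$ downward closed, then
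\begin{equation}\label{lim-union}
\textstyle\varprojlim_PD\simeq
\varprojlim_{Q_1}D\times_{\varprojlim_{Q_1\cap Q_2}D}\varprojlim_{Q_2}D.
\end{equation}
If a morphism $D\to D'$ is an equivalence at all elements outside $Q$, then
\begin{equation}\label{lim-excision}
\textstyle\varprojlim_PD\simeq
\varprojlim_{P}D'\times_{\varprojlim_{Q}D'}\varprojlim_{Q}D.
\end{equation}

For a closed subset $Z$, define a presheaf $R_ZF$ by
$$
(R_ZF)(V)=\varinjlim_N\ \varprojlim_{\sigma\in S(Z\cap V)}F(V\cap N_{\sigma}).
$$
It receives a natural map from $F$, and $(R_ZF)(V)\simeq R\A(Z\cap V,F)$ by
cofinality. Filtered colimits commute with fiber products. So \eqref{lim-union}
and (A) show that $R_ZF$ is a sheaf, and it is supported on $Z$. By (B), we get a
morphism
$$
\varepsilon_{Z,F}:L_ZF\to L_ZR_ZF\simeq R_ZF,
$$
natural in $Z$ and $F$. We shall prove that it is an equivalence. The theorem is
the case $Z=X$.

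{\it Step 2.} Let $Z_1,Z_2,Z$ be closed and let $U$ be open. We claim that, both
for $\Phi=R$ and for $\Phi=L$, the following squares are Cartesian:
$$
\begin{array}{ccc}
\Phi_{Z_1\cup Z_2}F&\to&\Phi_{Z_1}F\\
\downarrow&&\downarrow\\
\Phi_{Z_2}F&\to&\Phi_{Z_1\cap Z_2}F,
\end{array}
\qquad\qquad
\begin{array}{ccc}
\Phi_{Z}F&\to&\Phi_{Z}(F_U)\\
\downarrow&&\downarrow\\
\Phi_{Z\setminus U}F&\to&\Phi_{Z\setminus U}(F_U).
\end{array}
$$
For $\Phi=R$, this follows from \eqref{lim-union} and \eqref{lim-excision},
respectively. For the second square we use the cofinal set of systems with
$N(\xi)\subset U$ for all $\xi\in U$. For $\Phi=L$, we use (B) and (C). In the
first square, the horizontal arrows become equivalences on $Z_1$, and the
vertical ones on $X\setminus Z_1$. In the second square, the horizontal arrows
become equivalences on $U$, and the vertical ones on $X\setminus U$.

{\it Step 3.} We argue by Noetherian induction on $Z$, for all $F$ at once. The
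empty case is trivial, and the first square settles the reducible case. Let
$Z=\overline{\eta}$. By the second square and the inductive assumption,
$$
L_ZF\simeq R_ZF\times_{R_Z(F_U)}L_Z(F_U)
$$
for each open $U\ni\eta$. Form the colimits of presheaves $G=\varinjlim_UF_U$ and
$G'=\varinjlim_UR_Z(F_U)$. By (A) and (B), $G'$ is a sheaf supported on $Z$, and
$\varinjlim_UL_Z(F_U)\simeq L_ZG$. Thus $\varepsilon_{Z,F}$ is a base change of
$L_ZG\to L_ZG'\simeq G'$, and it suffices to prove that this map is an
equivalence.

A sheaf supported on $Z$ is the right Kan extension of its restriction to the
open subsets that meet $Z$. By (B), it is therefore enough to show that
$G(V)\to G'(V)$ is an equivalence when $V$ meets $Z$, that is, when $\eta\in V$.
This map is the colimit, over the adapted pairs $(U,N)$ with $U\subset V$ (see
the proof of Lemma~\ref{cone}), of the maps
\begin{equation}\label{cone-map}
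F(U)\to\varprojlim_{\sigma\in S(Z\cap V)}F(U\cap N_{\sigma}).
\end{equation}
By \eqref{adapted}, the diagram on the right factors through the map
$r:\sigma\mapsto\sigma\cup\{\eta\}$ onto the poset of flags in $Z\cap V$ that
contain $\eta$. Since $r$ is left adjoint to the inclusion of this poset,
composing a diagram with $r$ does not change its limit. The poset has the least
element $\{\eta\}$, so the limit is $F(N(\eta))=F(U)$. Hence \eqref{cone-map} is
an equivalence.
\end{proof}

For a presheaf of groups $G$, define the groups $\A(X,G)^p$ by the formula of
Lemma~\ref{formula}. The following is an analogue, for arbitrary sheaves of
groups, of Weil's description of bundles on a curve and of its generalization in
\cite{Groe}.

\begin{corol}\label{torsors}
Let $G$ be a presheaf of groups on a Noetherian space $X$. The groupoid of
$G^{\sharp}$-torsors on $X$ is equivalent to the quotient groupoid of the set
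$$
\{\,g\in\A(X,G)^1:\ (g_{\eta_0\eta_2})=(g_{\eta_0\eta_1}g_{\eta_1\eta_2})
\mbox{ in }\A(X,G)^2\,\}
$$
by the action $g_{\eta_0\eta_1}\mapsto h_{\eta_0}g_{\eta_0\eta_1}h_{\eta_1}^{-1}$
of the group $\prod_{\eta\in X}G_{\eta}$.
\end{corol}
\begin{proof}
Apply Theorem~\ref{homotopical} to the presheaf $V\mapsto B(G(V))$, whose
sheafification is the stack of $G^{\sharp}$-torsors. For fixed $N$, the
totalization of $p\mapsto B\bigl(\prod_{\sigma\in S(X)_p}G(N_{\sigma})\bigr)$ is
the quotient groupoid of the $1$-cocycles by the $0$-cochains. It remains to pass
to the limit over $N$.
\end{proof}

\subsection{Beyond Noetherian schemes}\label{sec-sharp}

We now prove Theorem~\ref{intro-sharp} in a more precise form.

\begin{theor}\label{sharp}
For any scheme $X$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] the underlying space of $X$ is locally Noetherian, and its irreducible
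components are quasicompact;
\item[(ii)] every scheme of finite type over $X$ has adelic resolutions;
\item[(iii)] the affine line $\Ab^1_X$ has adelic resolutions.
\end{itemize}
If $X$ is quasicompact and Jacobson, then these conditions hold if and only if
$X$ itself has adelic resolutions.
\end{theor}

For quasicompact $X$, condition (i) says that the underlying space is Noetherian.
The main obstruction appears already in degree zero.

\begin{lemma}\label{obstruction}
Let $Y$ be a quasicompact space. Suppose that there are closed subsets
$Z_1\supset Z_2\supset\ldots$ and non-empty closed subsets $S_1,S_2,\ldots$ of
$Y$ such that $S_n\subset Z_n\setminus Z_{n+1}$. Then there is a sheaf $\F$ on
$Y$ for which $\F(Y)\to H^0(\A(Y,\F)^{\bullet})$ is not surjective.
\end{lemma}
\begin{proof}
Let $\F$ be the direct sum of the direct images of the constant sheaves $\Z$ on
the disjoint sets $S_n$. Let $e_n\in\F(Y)$ be the unit section of the $n$-th
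summand, and put $S=\bigcup_nS_n$. Put $s_{\eta}=e_n$ if $\eta\in S_n$, and
$s_{\eta}=0$ if $\eta\notin S$. The germs of the sections $s_{\eta}$ at the
points $\eta$ form an adele $f\in\A(Y,\F)^0$.

Let us check that $df=0$. Suppose that $s_{\eta}\ne s_{\xi}$ for a flag
$(\eta\xi)$. As the sets $S_n$ are closed, we have $\eta\notin S$ and
$\xi\in S_n$ for some $n$. Then $\xi\notin Z_{n+1}$, so $\eta\notin Z_{n+1}$.
Hence $\eta$ has the open neighborhood
$Y\setminus(Z_{n+1}\cup S_1\cup\ldots\cup S_n)$, which is disjoint from $S$.
Choose a system $N$ with $N(\eta)\cap S=\emptyset$ for every point $\eta$ outside
the closure of $S$. Then $s_{\eta}$ and $s_{\xi}$ agree on $N_{\eta\xi}$ for all
flags $(\eta\xi)$, so $df=0$.

Since $Y$ is quasicompact, a global section of $\F$ has non-zero germs on only
finitely many of the sets $S_n$. So $f$ does not come from $\F(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
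Assume (i), and let $Y$ be of finite type over $X$. By a theorem of Ohm and
Pendleton \cite{OP}, a finitely generated algebra over a ring with Noetherian
spectrum has Noetherian spectrum. So the underlying space of $Y$ is locally
Noetherian. The closure of a point of $Y$ is closed in the preimage of an
irreducible component of $X$. Hence it is quasicompact, and therefore Noetherian.
By Proposition~\ref{flasque}, the presheaves $\uA(Y,\F)^p$ are flasque sheaves.
Exactness is a local question, so it follows from Theorem~\ref{main}. This proves
(ii), which in turn implies (iii).

Assume (iii). The property of having adelic resolutions passes to open
subschemes, since each sheaf on an open subset is the restriction of its direct
image. Suppose that an affine open subset $\Spec R\subset X$ contains an infinite
chain of closed subsets $T_1\supsetneq T_2\supsetneq\ldots$ Choose $a_n\in R$
vanishing on $T_{n+1}$ but not on all of $T_n$. In $\Spec R[t]$, let $Z_n$ be the
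preimage of $T_n$, and put $S_n=Z_n\cap\{a_nt=1\}$. Then Lemma~\ref{obstruction}
contradicts (iii). Thus the underlying space of $X$ is locally Noetherian.

Next suppose that an irreducible component $Z$ of $X$ is not quasicompact. Give
$Z$ the reduced structure, and let $K$ be its function field. Let $\xi$ be the
generic point of $\Ab^1_Z$, and let $\F$ be the direct image of $\OO_{\Ab^1_Z}$
on $\Ab^1_X$. We show that $\uA(\Ab^1_X,\F)^1$ is not a sheaf.

Choose inductively points $x_n\in Z\setminus(V_1\cup\ldots\cup V_{n-1})$ and
affine open neighborhoods $V_n\subset X$ of $x_n$. Define monic polynomials in
$\Z[t]$ by $P_1=t$ and $P_{n+1}=1+P_1\cdots P_n$. No two of them have a common
root in any field. The subscheme $\{P_n=0\}\subset\Ab^1_Z$ is finite, flat, and
surjective over $Z$. So it contains a point $y_n$ over $x_n$ and, by going down,
a point $\zeta_n$ of the generic fiber $\Ab^1_K$ with
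$y_n\in\overline{\zeta}_n$. The $\zeta_n$ are distinct closed points of
$\Ab^1_K$, and the flags $\sigma_n=(\xi y_n)$ are distinct.

By Lemma~\ref{elementary}(i),(iii), there is an adele $f_n$ with component
$1/P_n\in K(t)=\F_{\xi}$ at $\sigma_n$ and with zero projection to the remaining
flags. Its restriction to $\Ab^1_{V_m}$ vanishes for $n>m$. If
$\uA(\Ab^1_X,\F)^1$ were a sheaf, then the locally finite sum $\sum_nf_n$ would
be an adele on $\bigcup_m\Ab^1_{V_m}$. Represent it with the help of a system
$N$. Then $1/P_n$ is regular on
$$
\Ab^1_Z\cap N(\xi)\cap N(y_n)\cap N(\xi y_n).
$$
The last two sets contain $y_n$, and hence $\zeta_n$, which is a pole of $1/P_n$.
Therefore $\zeta_n\notin N(\xi)$ for all $n$. This is impossible, because
$N(\xi)$ contains all but finitely many points of $\Ab^1_K$. So (iii) implies
(i).

Finally, let $X$ be quasicompact and Jacobson. If (ii) holds, then $X$ has adelic
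resolutions. If (i) fails, then there is an infinite chain of closed subsets
$Z_1\supsetneq Z_2\supsetneq\ldots$ in $X$. Each set $Z_n\setminus Z_{n+1}$
contains a closed point of $X$. Taking this point for $S_n$ in
Lemma~\ref{obstruction}, we see that $X$ does not have adelic resolutions.
\end{proof}

\begin{examp}
The Jacobson hypothesis in the last assertion cannot be dropped. Let $X$ be the
spectrum of a valuation ring whose prime ideals are
${\mathfrak p}_0\subsetneq{\mathfrak p}_1\subsetneq\ldots$ and their union. This
space is not Noetherian, but each point has a smallest open neighborhood. So
there is a finest system $N$, and
$\A(V,\F)^p=\prod_{(\eta_0\ldots\eta_p)\subset V}\F_{\eta_0}$, which is a flasque
sheaf in $V$. On the smallest neighborhood of a point $x$, appending $x$ to flags
contracts the augmented complex. Thus $X$ has adelic resolutions, while $\Ab^1_X$
does not. We do not give a criterion for an individual scheme in general.
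\end{examp}

\section{Applications to $K$-cohomology}\label{sec-K}

\subsection{Comparison with the Gersten complex}

\begin{theor}\label{comparison}
Let $X$ be a Noetherian scheme, and let $e:F\to\Cc^{\bullet}$ be a morphism from
a presheaf to a complex of Cousin type. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $\underline{\nu}_X:\uA(X,F)^{\bullet}\to\Cc^{\bullet}$ is a
quasiisomorphism;
\item[(ii)] $\nu_V:\A(V,F)^{\bullet}\to\Cc^{\bullet}(V)$ is a quasiisomorphism
for each open $V\subset X$;
\item[(iii)] $e$ makes $\Cc^{\bullet}$ a resolution of $F^{\sharp}$.
\end{itemize}
\end{theor}
\begin{proof}
Both complexes are bounded below and consist of flasque sheaves, so (i) is
equivalent to (ii). By Proposition~\ref{residue}, we have
$\underline{\nu}_X\circ\varepsilon=e$. Hence (i) is equivalent to (iii) by
Theorem~\ref{main}.
\end{proof}

The Cousin complex of a sheaf, taken with respect to the filtration by
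codimension, is of Cousin type. The sheaf is called {\it Cohen--Macaulay} if this
complex resolves it \cite[Chapter IV]{Har}. The sheafified Gersten complexes are
of Cousin type too. For $K$-theory, the complex of global sections has the terms
$\G(X,n)^p=\bigoplus_{\eta\in X^{(p)}}K_{n-p}(k(\eta))$.

\begin{corol}\label{cases}
The residue morphism is a quasiisomorphism, both on sheaves and on global
sections, in each of the following cases:
\begin{itemize}
\item[(i)] for any Cohen--Macaulay sheaf on a Noetherian scheme, and its Cousin
complex;
\item[(ii)] for the sheaves of any homology theory locally acyclic in fibrations,
in the sense of \cite[Section 3.1]{Gor}, on an irreducible smooth variety over an
arbitrary field, and their Gersten complexes;
\item[(iii)] for the sheaves $\K_n^X$ on a regular Noetherian scheme $X$ over a
field, and their Gersten complexes.
\end{itemize}
In case (iii), we have $H^n(\A(X,\K^X_n)^{\bullet})\cong CH^n(X)$.
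\end{corol}
\begin{proof}
We have to check condition (iii) of Theorem~\ref{comparison}. In case (i) it is
the definition. In case (ii) it is \cite[Proposition 3.8]{Gor}, which puts no
restriction on the field. In case (iii) it is the exactness of the augmented
Gersten complex for regular local rings containing a field. This was proved by
Quillen for local rings of varieties \cite[\S 7, Theorem 5.11]{Q} and by Panin in
general \cite{Pan}. The last assertion holds because
$H^n(\G(X,n)^{\bullet})=CH^n(X)$.
\end{proof}

Theorem~\ref{comparison} and Corollary~\ref{cases}(iii) give
Theorem~\ref{intro-K}. Part (i) of the corollary confirms the expectation of
\cite[Remark 2.22]{Gor}. In part (iii) one may equally use the presheaf
$V\mapsto K_n(\OO_X(V))$ in place of $\K_n^X$.

\begin{rmk}
By Theorem~\ref{comparison}, extending Corollary~\ref{cases}(iii) to a regular
Noetherian scheme of mixed characteristic is equivalent to the Gersten conjecture
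for its local rings. The preprint \cite{OAI} gives a two-dimensional ramified
regular local ring $R$ such that $K_5(R)\to K_5({\rm Frac}\,R)$ is not injective.
For the spectrum of such a ring the residue morphism is not a quasiisomorphism,
although the adelic complex still resolves the sheaf $\K_5$.
\end{rmk}

\subsection{Singular schemes}

By Corollary~\ref{cohomology}, the DG-ring $\bigoplus_n\A(X,\K_n^X)^{\bullet}$
computes the $K$-cohomology ring of any Noetherian scheme. For a variety $X$,
Gorchinskiy considers in \cite[Remark 4.5]{Gor} a map
$$
\alpha_p:H^p(\A(X,\K_p^X)^{\bullet})\to A^p(X\stackrel{\rm id}{\longrightarrow}X)
$$
to the bivariant Chow group. Its composition with the map induced by the
augmentation is the natural map $\beta_p$ from $H^p(X,\K_p^X)$. He asks whether,
for some singular variety, the image of $\alpha_p$ is larger than that of
$\beta_p$ \cite[Question 4.6]{Gor}. The answer is negative.

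\begin{corol}
For every variety $X$ and every $p$, the maps $\alpha_p$ and $\beta_p$ have the
same image.
\end{corol}
\begin{proof}
The map $H^p(X,\K_p^X)\to H^p(\A(X,\K_p^X)^{\bullet})$ is bijective by
Corollary~\ref{cohomology}.
\end{proof}

The adelic construction also recovers the whole non-connective $K$-theory
spectrum. The next formula is a non-complete counterpart of the descent theorem
in \cite{Kim}, and it requires no bound on the dimension.

\begin{corol}
For any Noetherian scheme $X$, there is a canonical equivalence of spectra
$$
K(X)\simeq\varinjlim_N\ \varprojlim_{\sigma\in S(X)}K(N_{\sigma}).
$$
\end{corol}
\begin{proof}
Non-connective $K$-theory has the Mayer--Vietoris property for open subsets of a
Noetherian scheme \cite[Theorem 8.1]{TT}. So $V\mapsto K(V)$ is a sheaf of
spectra, and Theorem~\ref{homotopical} applies.
\end{proof}

\end{document}
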